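\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\bigo}{{\mathcal O}}
\newcommand{\Hs}{H_{\rm slow}}
\newcommand{\Ho}{H_{\omega}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Energy separation in the thermodynamic limit:\\
long-lived two-temperature states of anharmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lattices in which harmonic oscillators with frequencies at least $\eps^{-1}$ interact with a strongly nonlinear slow system, such as the Fermi--Pasta--Ulam chain with stiff and soft springs. For any two temperatures we construct a state in which the slow and the fast subsystem have these temperatures up to a small power of $\eps$, and we prove that this state is stationary up to exponentially small errors over times $\exp(c\,\eps^{-\alpha})$. The estimates hold far from equilibrium, uniformly in the number of particles, and whatever the resonances among the frequencies.
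\end{abstract}

\section{Introduction and statement of the main result}

Boltzmann and Jeans suggested that fast molecular vibrations escape equipartition because they exchange energy with the slow motion only over enormous times; see \cite{BGG}. As a statement of statistical mechanics, this says that a macroscopic body can keep two different temperatures for a time that is very long and does not shrink with the size of the body. We prove such a statement for lattice systems of the following type.

The sites of a finite set $\Lambda\subset\Z^d$ carry slow momenta $v_a$, slow coordinates $r_b$ and fast oscillators $(p_j,q_j)$, all scalar. The Hamiltonian is $H=\Ho+\Hs$ with
\begin{equation}\label{hamil}
\Ho=\sum_j\tfrac12\bigl(p_j^2+\omega_j^2q_j^2\bigr),\qquad
\Hs(v,r,q)=\sum_a\tfrac12v_a^2+\sum_iV_i\bigl(\ell_i(r,q)\bigr)+\sum_{x\in\Lambda}U_x(r,q).
\end{equation}
Here the $V_i$ are spring potentials, the $\ell_i$ are linear forms and the $U_x$ are bounded interactions. The motion is governed by
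\begin{equation}\label{ode}
\dot r=Bv,\qquad \dot v=-B^T\nabla_r\Hs,\qquad \dot q_j=p_j,\qquad \dot p_j=-\omega_j^2q_j-\partial_{q_j}\Hs
\end{equation}
with a constant matrix $B$. It is the identity if the $r_b$ are positions, and a difference matrix if they are the distances between neighbours in a chain. We fix $C_0,\sigma_0>0$ and integers $R,n,s\ge1$ with
\[
d(s-1)<2s,
\]
and make the following assumptions. Distances in $\Z^d$ refer to the maximum norm.

\begin{itemize}
\item[(A1)] Each of the indices $a,b,i,j$ is attached to a site, with at most $C_0$ indices per site. The entries of $B$ and the coefficients of the $\ell_i$ are bounded by $C_0$. We have $B_{ba}=0$ if the sites of $a$ and $b$ are more than $R$ apart, and $\ell_i$ and $U_x$ involve only variables within distance $R$ of their site.
\item[(A2)] Each $U_x$ extends to a holomorphic function bounded by $C_0$ on the strip where all imaginary parts have modulus less than $\sigma_0$. Some of the $r_b$ may be angles. The $U_x$ are $2\pi$-periodic in these, and the $\ell_i$ do not contain them.
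\item[(A3)] The $V_i$ belong to a fixed finite set of polynomials with positive leading coefficient and even degree between $2$ and $2s$. For every $r_b$ that is not an angle, there is an index $i$ at the same site with $\ell_i(r,0)=r_b$ and $\deg V_i=2s$.
\item[(A4)] The frequencies satisfy $\omega_j\ge\eps^{-1}$ and lie in a union of $n$ intervals of length $1$.
\end{itemize}
The position of the intervals is arbitrary, so that (A4) covers identical molecules with any $n$ high internal frequencies.

We use the coordinates $z=(v,r,u)$ with $u_j=(p_j,\omega_jq_j)\in\R^2$. A scalar coordinate of $z$ is denoted by $y$ and is called \emph{unbounded} if it is not an angle. A \emph{local observable of order $k$} is a $C^1$ function $F$ of the coordinates within distance $k$ of some site, such that $F$ and its first partial derivatives are bounded by $(1+\max|y|)^k$, the maximum being taken over the unbounded ones among these coordinates.

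\begin{theorem}\label{thm:main}
Fix two temperatures $T_0,T_1>0$ and an integer $k\ge2$, and let
\[
\alpha=\frac{2}{(4s-1)\,n}.
\]
There are $c,C,\eps^*>0$ with the following property. For $0<\eps\le\eps^*$, every finite $\Lambda$ and every system satisfying {\rm(A1)--(A4)}, there is a probability measure
\begin{equation}\label{nu}
d\nu=\exp\Bigl(-\frac{\Hs(v,r,0)}{T_0}-\frac{\Ho}{T_1}-W\Bigr)\,dz,
\qquad \|\partial_yW\|_{L^2(\nu)}\le C\eps^{\alpha/4}\ \hbox{ for all $y$},
\end{equation}
such that the solution $z(t)$ of \eqref{ode} with initial distribution $\nu$ behaves as follows up to the time
\[
t_*=\exp\bigl(c\,\eps^{-\alpha}\bigr).
\]
\begin{itemize}
\item[{\rm(a)}] The two temperatures persist at every site: for all $a$, $j$ and $0\le t\le t_*$,
\[
\bigl|\E\,v_a(t)^2-T_0\bigr|+\bigl|\E\,p_j(t)^2-T_1\bigr|\le C\eps^{\alpha/4}.
\]
\item[{\rm(b)}] The oscillatory energy per site is frozen along typical solutions:
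\[
\E\sup_{0\le t\le t_*}\bigl|\Ho(z(t))-\Ho(z(0))\bigr|\le C\eps^{\alpha/4}\,|\Lambda| .
\]
With $N$ the number of fast oscillators, $\E|\Ho(z(0))-NT_1|\le C(\eps^{\alpha/4}|\Lambda|+|\Lambda|^{1/2})$.
\item[{\rm(c)}] The state is almost stationary: for every local observable $F$ of order $k$,
\[
\bigl|\E F(z(t))-\E F(z(0))\bigr|\le\exp\bigl(-c\,\eps^{-\alpha}\bigr)\quad\hbox{for}\quad0\le t\le t_* .
\]
\end{itemize}
The constants depend only on $T_0,T_1,k,d,n,s,R,C_0,\sigma_0$ and the polynomials in {\rm(A3)}. They are independent of $\Lambda$ and of the frequencies.
\end{theorem}

The number of particles may thus tend to infinity at fixed $\eps$. No smallness is assumed of the temperatures, of their difference, or of the anharmonicity and the coupling in the slow system. No decay of correlations is needed either, so that phase transitions of the slow system are allowed.

Energy separation at bounded \emph{total} energy goes back to Benettin, Galgani and Giorgilli \cite{BGG}, and to Bambusi and Giorgilli \cite{BG} for infinitely many oscillators. Gauckler, Hairer and Lubich \cite{GHL}, whose paper is our starting point, showed that it holds without any non-resonance condition over times given by arbitrary powers of $\eps^{-1}$. Bambusi, Giorgilli, Paleari and Penati \cite{BGPP} reached times $\exp(c\eps^{-1/n})$ for analytic potentials. In all these results the energy per particle tends to zero as the system grows. Numerical evidence that the phenomenon survives in the thermodynamic limit was given for a diatomic chain in \cite{GGMV}.

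At positive temperature, almost-invariants have been constructed uniformly in the number of particles in \cite{CM,GPP,GMMP,Mai}; see also the survey \cite{BCM}. Closest to our problem is the theorem of Maiocchi \cite{Mai} on the optical energy of a diatomic chain at low temperature. These results concern initial values drawn from the \emph{invariant} Gibbs measure and show that equilibrium fluctuations decay slowly. They do not apply to data with two different temperatures, whose Gibbs probability is exponentially small in the number of particles. Out of equilibrium, exponentially long times are known for quantum and classical spins \cite{ADHH,Mori}, where the local energy is bounded. For unbounded systems, the existence of long-lived generalized Gibbs states is a working hypothesis of the physical literature on prethermalization \cite{HMAD,HL}. To our knowledge, Theorem~\ref{thm:main} gives the first proof for anharmonic lattices.

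The difficulty is that a large lattice always contains hot sites, where the slow motion is as fast as the oscillators and averaging fails. In equilibrium, such sites stay rare because the measure is invariant. Out of equilibrium this has to be proved. We construct a Hamiltonian $\Ht$ that has an exact second invariant and whose forces are exponentially close to those of $H$ except at hot sites. The measure $\nu$ is exactly invariant for $\Ht$. We then compare the evolution of measures, not of trajectories, in such a way that the defect $H-\Ht$ is only ever averaged over $\nu$ itself.

Several ingredients are borrowed. Modified frequencies are used in \cite{BG,GHL}. We obtain them from Dirichlet's theorem, as in \cite{BGPP} and, earlier, in Lochak's work \cite{Loc}. The averaging scheme is that of Neishtadt \cite{Nei}, in a form independent of the dimension as in \cite{BG}. The propagation estimate is of the type proved in \cite{MPPT,BM}, and the condition $d(s-1)<2s$ is that of \cite{BM}. A normal form is combined with a propagation bound, for quantum spins, in \cite{ADHH}.

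The theorem concerns suitably prepared states. The small correction $W$ adapts $\nu$ to the coupling, and we do not prove the same for $W=0$. Nor do we claim that $\alpha$ is optimal. For $n=s=1$ it equals $2/3$, the exponent in the law of Landau and Teller \cite{LT} for vibrational relaxation.

Section~\ref{sec:ex} contains examples. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from four propositions, two of which are proved in Section~\ref{sec:proofs}.

\section{Examples}\label{sec:ex}

The Fermi--Pasta--Ulam chain with alternating stiff harmonic and soft anharmonic springs \cite[Sect.\,I.5]{HLW} has, with free ends, the Hamiltonian
\begin{equation}\label{fpu}
H=\sum_{x=1}^N\tfrac12\bigl(v_x^2+p_x^2+\eps^{-2}q_x^2\bigr)+\sum_{x=1}^{N-1}V(r_x-q_{x+1}-q_x),\qquad \dot r_x=v_{x+1}-v_x,
\end{equation}
where $V$ is a quartic polynomial with positive leading coefficient. Here $n=1$, $s=2$ and $\alpha=2/7$. Let $\nu_0$ be the product measure in which $v_x$ is a centred Gaussian of variance $T_0$, $p_x$ and $q_x/\eps$ are centred Gaussians of variance $T_1$, and $r_x$ has a density proportional to $\e^{-V/T_0}$.

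\begin{corollary}
For the chain \eqref{fpu} with initial distribution $\nu$, and every local observable $F$ of order $k$ with $|F|\le1$, we have uniformly in $N$
\[
\Bigl|\E F(z(t))-\int F\,d\nu_0\Bigr|\le C\eps^{1/14}\quad\hbox{for}\quad0\le t\le\exp\bigl(c\,\eps^{-2/7}\bigr).
\]
\end{corollary}

\begin{proof}
By (c) it suffices to consider $t=0$. Take the marginals of $\nu$ and $\nu_0$ in the variables of $F$, and let $\phi$ be the density of the first with respect to the second. Then $-\partial_y\log\phi$ is a conditional expectation of $\partial_yW$, so that $\int|\nabla\sqrt\phi|^2d\nu_0\le C\eps^{\alpha/2}$ by \eqref{nu}. The factors of $\nu_0$ satisfy a Poincar\'e inequality, since their potentials are bounded perturbations of uniformly convex ones. Hence
$(\int|\phi-1|\,d\nu_0)^2\le8\,{\rm Var}_{\nu_0}(\sqrt\phi)\le C\eps^{\alpha/2}$.
\end{proof}

With $B=I$, and with sums over pairs $x\sim x'$ of neighbouring sites, Theorem~\ref{thm:main} also applies to the crystal and to the lattice of rotors given by
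\begin{align*}
\Hs&=\sum_x\bigl(\tfrac12v_x^2+\tfrac14r_x^4\bigr)+\sum_{x\sim x'}V(r_x+q_x-r_{x'}-q_{x'}),&& d\le3,\ \deg V\in\{2,4\},\\
\Hs&=\sum_x\tfrac12v_x^2-\sum_{x\sim x'}\cos(r_x+q_x-r_{x'}-q_{x'}),&& d\hbox{ arbitrary}.
\end{align*}
For the rotors we have $s=1$ and $\alpha=2/(3n)$.

A bound on the energy per site alone does not give energy separation. Take uncoupled sites, each with the Hamiltonian $\frac12(v^2+p^2+\eps^{-2}q^2)+\frac14(r+q)^4$, and a solution $(r,q)(t)$ for $\eps=1$ along which $\Ho$ is not constant. Then $\eps^{-1}(r,q)(t/\eps)$ is a solution for general $\eps$, with all energies multiplied by $\eps^{-4}$. Put it on a fraction $\eps^4$ of the sites and leave the others at rest. The energy per site is of order one, and $\Ho/|\Lambda|$ changes by an amount of order one within a time $\bigo(\eps)$.

\section{Two-temperature states from a modified Hamiltonian}\label{sec:main}

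From now on $\eps$ is sufficiently small, and $c,C$ are positive constants that may change from line to line and depend only on the quantities listed in Theorem~\ref{thm:main}. After adding constants we have $V_i\ge0$ and $U_x\ge0$ for real arguments. We write $U=\sum_xU_x$, and $|z|_x$ is the largest modulus of the unbounded coordinates within distance $3R$ of $x$.

Equation \eqref{ode} reads $\dot z=\Pi\nabla H$ with a constant skew-symmetric matrix $\Pi$. Its nonzero entries are $\Pi_{r_bv_a}=-\Pi_{v_ar_b}=B_{ba}$ and a block $\omega_j\bigl(\begin{smallmatrix}0&-1\\1&\phantom{-}0\end{smallmatrix}\bigr)$ for each $u_j$. We put $\{F,G\}=\nabla F\cdot\Pi\nabla G$. Hamiltonian flows preserve this bracket and the measure $dz$. We split
\[
\Pi=\sum_{x\in\Lambda}\Pi^x,
\]
where the skew-symmetric matrix $\Pi^x$ retains the entries whose index $a$ or $j$ is attached to $x$.

\subsection{Passing to commensurate frequencies}

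The two large parameters of the construction are
\begin{equation}\label{QM}
Q=\bigl\lfloor(2\pi\eps)^{-1/n}\bigr\rfloor,\qquad M=Q^{1/(4s-1)},\qquad\hbox{so that}\quad c\,\eps^{-\alpha}\le M^2\le\eps^{-\alpha}.
\end{equation}
In particular, powers of $\eps^{-1}$ can be absorbed into factors $\e^{-cM^2}$.

\begin{lemma}\label{lem:dir}
There are $\tau>0$ and frequencies $\varpi_j\in(2\pi/\tau)\Z$ such that $\vartheta_j=\omega_j-\varpi_j$ and $\vartheta=\max_j|\vartheta_j|$ satisfy $\tau(1+\vartheta)\le9/Q$ and $\eps\vartheta\le3/Q$.
\end{lemma}

\begin{proof}
By (A4) there are $\Omega_1,\dots,\Omega_n\ge\eps^{-1}$ such that each $\omega_j$ is within distance $1$ of one of them. Since $2\pi/\Omega_1\le Q^{-n}$, some integer multiple $\tau_0$ of $2\pi/\Omega_1$ lies in $[\frac12Q^{-n},Q^{-n}]$. Dirichlet's theorem gives an integer $1\le m\le Q^{n-1}$ such that $m\tau_0\Omega_l/(2\pi)$ is within $1/Q$ of an integer for $l=2,\dots,n$. Let $\tau=m\tau_0\in[\frac12Q^{-n},Q^{-1}]$ and let $\varpi_j$ be a point of $(2\pi/\tau)\Z$ nearest to $\omega_j$. Then $\vartheta\le1+2\pi/(Q\tau)$, which gives both bounds.
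\end{proof}

The flow of
\[
h=\sum_j\frac{\varpi_j}{\omega_j}\,\frac{|u_j|^2}2
\]
rotates $u_j$ with angular velocity $\varpi_j$ and is therefore $\tau$-periodic. By the lemma, $|\varpi_j/\omega_j-1|\le3/Q$.

\subsection{A nearby Hamiltonian with an exact invariant}

We let the forces saturate at amplitude $M$, in an analytic way. In $\R^m$, $m=1$ or $2$, let $P(y)=y\min(1,M/|y|)$, and let $\kappa$ be the convolution of $P$ with the standard Gaussian density. The map $P$ is the gradient of a radial function, it satisfies $|P|\le M$ and $0\le DP\le I$, and it is the identity for $|y|\le M$. Consequently $\kappa=\nabla\Gamma$ for an entire, rotation-invariant function $\Gamma$, and
\begin{align}
&|\kappa(y)|\le2M,\quad|D\kappa(y)|\le2&&\hbox{for }|{\rm Im}\,y|\le1,\label{k1}\\
&\kappa(y)=\lambda(y)\,y\ \hbox{ with }0\le\lambda(y)\le1,\quad|\kappa(y)|\le M&&\hbox{for real }y,\label{k2}\\
&|\kappa(y)-y|+|D\kappa(y)-I|\le C\e^{-M^2/8}&&\hbox{for real $y$ with }|y|\le M/2,\label{k3}\\
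&|\kappa(y)|\ge\tfrac13\min(|y|,M)&&\hbox{for real $y$, if }m=1.\label{k4}
\end{align}
For \eqref{k1}, note that an imaginary shift multiplies the modulus of the Gaussian by $\e^{|{\rm Im}\,y|^2/2}$. For \eqref{k4}, note that on $[-M,M]$ the derivative $\kappa'$ is at least the Gaussian measure of $[0,1]$.

With primitives $\widehat V_i$ of $V_i'\circ\kappa$ we define
\begin{equation}\label{g}
g=\sum_a\Gamma(v_a)+\sum_i\widehat V_i\bigl(\ell_i(r,0)\bigr)+U(r,0)+\sum_j\frac{\vartheta_j}{\omega_j}\,\eps^{-1}\Gamma\bigl(\eps^{1/2}u_j\bigr).
\end{equation}
This is a saturated version of $\Hs(v,r,0)+\Ho-h$, and $\{g,h\}=0$. We fix $c_1\in(0,\frac14]$ so small that $|\ell_i(r,0)|\le M/2$ whenever the $r_b$ occurring in $\ell_i$ are bounded by $c_1M$.

\begin{proposition}\label{prop:nf}
There are smooth functions $\Ht$ and $J$ on the whole phase space with
\[
\{J,\Ht\}=0
\]
such that, everywhere and for every coordinate $y$,
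\begin{equation}\label{close}
|\partial_y(\Ht-h-g)|+|\partial_y(J-h)|\le CM^{-1/2}.
\end{equation}
The local defects $Y^x=\Pi^x\nabla(H-\Ht)$ are bounded by
\begin{equation}\label{defect}
|Y^x(z)|\le C\eps^{-2}(1+|z|_x)^{2s-1}\bigl(\e^{-cM^2}+\one_{|z|_x>c_1M}\bigr).
\end{equation}
\end{proposition}

The proof is given in Sections~\ref{sec:sat}--\ref{sec:def}. The vector field $Y^x$ has nonzero components only within distance $R$ of $x$. It is divergence-free, because $\Pi^x$ is skew-symmetric.

\subsection{The two-temperature state}

With $\beta_0=1/T_0$ and $\beta_1=1/T_1$ we set
\begin{equation}\label{K}
K=\beta_0\Ht+(\beta_1-\beta_0)J,\qquad d\nu=Z^{-1}\e^{-K}dz,\qquad Z=\int\e^{-K}dz .
\end{equation}
Then $\{K,\Ht\}=0$. We write $\E$ for the expectation and $\|\cdot\|_m$ for the $L^m$ norm with respect to $\nu$.

\begin{proposition}\label{prop:state}
We have $Z<\infty$, and for every unbounded coordinate $y$
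\begin{equation}\label{tail}
\E\exp\bigl(c\,|y|\min(|y|,M)\bigr)\le C .
\end{equation}
The measure $\nu$ is of the form \eqref{nu}. It satisfies {\rm(a)} of Theorem~\ref{thm:main} at $t=0$, and the second estimate in {\rm(b)}.
\end{proposition}

\begin{proof}
By \eqref{close} we have $K=\beta_1h+\beta_0g+K_1$ with $|\partial_yK_1|\le CM^{-1/2}$. By \eqref{k2} and Lemma~\ref{lem:dir},
\begin{equation}\label{Ku}
\nabla_{u_j}(\beta_1h+\beta_0g)=\bigl(\beta_1+\bigo(Q^{-1})\bigr)u_j .
\end{equation}
For \eqref{tail} we use a weighted virial identity, a known device for Gibbs measures (cf.\ \cite{AKRT}). Fix a site $o$ and a constant $D_0\ge R$. Give every coordinate and every index at the site $x$ the weight $\rho=\e^{-|x-o|/D_0}$. With sums over the unbounded coordinates, put
\[
X=\sum_y\rho_y\,y\,\partial_y,\qquad S=\sum_y\rho_y|y|\min(|y|,M),\qquad\Psi=\sum_y\rho_y\int_0^{|y|}\min(t,M)\,dt .
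\]
Then $S/2\le\Psi\le S$ and $X\Psi\le S$. We claim that, for a sufficiently large $D_0$,
\begin{equation}\label{virial}
XK\ge2c_2S-C\quad\hbox{with a constant }c_2>0.
\end{equation}
The variables $v_a$ and $u_j$ in $\beta_1h+\beta_0g$ give the required contributions by \eqref{k4} and \eqref{Ku}. For the springs let $G(y)=|y|(1+\min(|y|,M))^{2s-1}$, abbreviate $\ell_i=\ell_i(r,0)$, and let $r_i^*$ be the largest $|r_b|$ occurring in $\ell_i$. Then
\[
X\widehat V_i(\ell_i)=\rho_i\,\ell_i\,V_i'(\kappa(\ell_i))+\bigo\bigl(D_0^{-1}\rho_i\,G(r_i^*)\bigr).
\]
By \eqref{k2} and \eqref{k4}, $yV_i'(\kappa(y))\ge-C$ for all $i$, and $yV_i'(\kappa(y))\ge cG(y)-C$ if $\deg V_i=2s$. By (A3) the sum over $i$ is thus at least $(c-C/D_0)\sum_b\rho_bG(r_b)-C\sum_i\rho_i$, with $c$ and $C$ independent of $D_0$. We now fix $D_0\ge2C/c$. The terms $U(r,0)$ and $K_1$ contribute $\bigo(\sum_y\rho_y|y|)$. This is absorbed by means of $|y|\le\delta|y|\min(|y|,M)+\delta^{-1}$, which holds for $M\ge\delta^{-1}$. Hence \eqref{virial} holds.

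Since ${\rm div}\,X=\sum_y\rho_y\le C$, we obtain with a constant $C_2>0$
\[
{\rm div}\bigl(\e^{c_2\Psi-K}X\bigr)\le(C_2-c_2S)\,\e^{c_2\Psi-K}.
\]
Integrate over all angles and over a ball centred at $0$ in the unbounded coordinates. The left-hand side gives a nonnegative number, because $X$ points outwards. The factor $C_2-c_2S$ is at most $C_2$ on the compact set $\mathcal C=\{c_2S\le2C_2\}$ and at most $-C_2$ outside it. Letting the ball grow, we find
\[
\int\e^{c_2\Psi-K}dz\le2\int_{\mathcal C}\e^{c_2\Psi-K}dz\le2\e^{2C_2}\int_{\mathcal C}\e^{-K}dz .
\]
This proves $Z<\infty$, and it proves \eqref{tail} for the coordinates at the arbitrary site $o$. In view of \eqref{defect}, it follows that for all $m<\infty$
\begin{equation}\label{mom}
\|y\|_m\le C_m,\qquad\nu\bigl(|y|>\tfrac12c_1M\bigr)\le C\e^{-cM^2},\qquad\|Y^x\|_4\le C\e^{-cM^2},
\end{equation}
and that every first partial derivative of $K$ has $L^m$ norm at most $C_m$.

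Define $W=K-\beta_0\Hs(v,r,0)-\beta_1\Ho+\log Z$. By \eqref{Ku}, $|\nabla_{u_j}W|\le CM^{-1/2}(1+|u_j|)$. Up to $\bigo(M^{-1/2})$, the other derivatives of $W$ are bounded linear combinations of terms $\kappa(v_a)-v_a$ and $V_i'(\kappa(\ell_i))-V_i'(\ell_i)$. These have $L^2$ norm $\bigo(\e^{-cM^2})$ by \eqref{k3} and \eqref{mom}. Since $M^{-1/2}\le C\eps^{\alpha/4}$, we get \eqref{nu}. The identity $\E(y\,\partial_yK)=1$ for $y=v_a$ and $y=p_j$ now gives (a) at $t=0$.

Finally let $\Delta=\Ho-NT_1$. Integration by parts yields $\E(\Delta\,u\cdot\nabla_uK)=\E(2N\Delta+2\Ho)$, and $u\cdot\nabla_uK=2\beta_1\Delta+2N+u\cdot\nabla_uW$. Therefore
\[
2\beta_1\|\Delta\|_2^2=2\,\E\Ho-\E(\Delta\,u\cdot\nabla_uW)\le C|\Lambda|+CM^{-1/2}|\Lambda|\,\|\Delta\|_2 ,
\]
which implies the second estimate in (b).
\end{proof}

\subsection{Propagation of energy and of perturbations}

The energy at the site $x$, increased by $1$, is
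\[
E_x=1+\sum_{j\text{ at }x}\tfrac12|u_j|^2+\sum_{a\text{ at }x}\tfrac12v_a^2+\sum_{i\text{ at }x}V_i(\ell_i(r,q))+U_x\ \ge1 .
\]
By (A3), every unbounded coordinate $y$ at $x$ satisfies
\begin{equation}\label{coerc}
y^2\le C\max_{|x'-x|\le R}E_{x'} .
\end{equation}
Since $d(s-1)<2s$, we can fix $\gamma\in(0,1/d)$ with $\gamma\ge(s-1)/(2s)$. For a site $o\in\Lambda$, a length $D\ge1$ and a time $t\ge0$ we define the weighted energy and the threshold
\begin{equation}\label{calE}
\calE=\sum_{x\in\Lambda}\Bigl(1+\frac{|x-o|}D\Bigr)^{-1/\gamma}E_x,\qquad\Theta=\Bigl(\frac{c_0D}{1+t}\Bigr)^{1/\gamma}.
\end{equation}

\begin{proposition}\label{prop:cone}
There is a constant $c_0\in(0,1]$ such that every solution of \eqref{ode} with $\calE(z(0))\le\Theta$ satisfies $\calE(z(t'))\le2\Theta$ for $0\le t'\le t$. If moreover $D\ge2(k+R)$, then
\[
\Bigl|\frac{\partial y(t)}{\partial y'(0)}\Bigr|\le CD\,\e^{-D/(6R)}
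\]
for all coordinates $y$ within distance $k$ of $o$ and all coordinates $y'$ at distance at least $D-R$ from $o$.
\end{proposition}

This is proved in Section~\ref{sec:cone}. The hypothesis holds with high probability once
\[
D\ge D_t:=(2+t)^{2/(1-d\gamma)}.
\]
Indeed, we then have $\Theta\ge cD^{d+(1-d\gamma)/(2\gamma)}$. On the other hand $\|\calE\|_m\le C_mD^d$ for all $m$ by \eqref{mom}, because the weights in \eqref{calE} add up to at most $CD^d$. Markov's inequality gives
\begin{equation}\label{rare}
\nu(\calE\ge\Theta/2)\le C_mD^{-m}\qquad\hbox{for all $m$ and all }D\ge D_t .
\end{equation}
By Proposition~\ref{prop:cone}, the event $E_o(z(t))>2D^{1/\gamma}$ then has probability at most $C_mD^{-m}$ for every $D\ge D_t$. With \eqref{coerc} this yields, for every unbounded coordinate,
\begin{equation}\label{momt}
\|y(t)\|_m\le C_m(2+t)^C\qquad\hbox{for all $m$ and }t\ge0 .
\end{equation}

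\subsection{Almost-stationarity}

\begin{proposition}\label{prop:stat}
For every local observable $F$ of order $k$ and all $t\ge0$,
\[
\bigl|\E F(z(t))-\E F(z(0))\bigr|\le C(2+t)^C\e^{-cM^2}.
\]
\end{proposition}

\begin{proof}
Let $F$ depend on the coordinates within distance $k$ of $o$. Let $\varphi^t$ be the flow of \eqref{ode} and $F_t=F\circ\varphi^t$. The density of $z(t)$ is $Z^{-1}\e^{-K}\circ\varphi^{-t}$, and its time derivative is $Z^{-1}(\{K,H\}\e^{-K})\circ\varphi^{-t}$. Since $\{K,\Ht\}=0$, we have $\{K,H\}=\sum_xY^x\cdot\nabla K$. Hence
\begin{equation}\label{duh}
\E F_t-\E F=\int_0^t\sum_{x\in\Lambda}I_x(t')\,dt',\qquad I_x(t)=\E\bigl(F_t\;Y^x\cdot\nabla K\bigr).
\end{equation}
Fubini's theorem applies here by \eqref{mom} and \eqref{momt}. The same bounds and H\"older's inequality give
\[
|I_x(t)|\le C(2+t)^C\e^{-cM^2}.
\]
We use this for the sites with $|x-o|\le\max(D_t,2(k+R))$, of which there are at most $C(2+t)^C$.

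For any other site $x$ we take $\calE$ and $\Theta$ from \eqref{calE} with $D=|x-o|$. Let $\zeta:\R\to[0,1]$ be a fixed smooth function that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$, and put $\zeta_x=\zeta(\calE/\Theta)$. As $\Lambda$ is finite, $\zeta_x$ has compact support. Since $Y^x$ is divergence-free, integration by parts gives $\E(F_t\zeta_x\,Y^x\cdot\nabla K)=\E(Y^x\cdot\nabla(F_t\zeta_x))$, and so
\[
I_x(t)=\E\bigl(F_t(1-\zeta_x)\,Y^x\cdot\nabla K\bigr)+\E\bigl(F_t\,Y^x\cdot\nabla\zeta_x\bigr)+\E\bigl(\zeta_x\,Y^x\cdot\nabla F_t\bigr).
\]
The first two integrands vanish unless $\calE\ge\Theta/2$. On the support of $\zeta_x$ we have $\Theta\ge\calE\ge1$, so that $\|\partial_y\zeta_x\|_4\le C\|\partial_y\calE\|_4\le C$. H\"older's inequality with four factors and \eqref{rare} bound these two terms by
\[
C\,\|F_t\|_4\,\|Y^x\|_4\;\nu(\calE\ge\Theta/2)^{1/4}\le C(2+t)^C\e^{-cM^2}D^{-d-1}.
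\]
In the third term Proposition~\ref{prop:cone} applies on the support of $\zeta_x$. Its first part and \eqref{coerc} give $|\nabla F(z(t))|\le CD^C$. Its second part then bounds the term by $CD^C\e^{-D/(6R)}\|Y^x\|_1$.

Both bounds are summable over $x\in\Z^d$. Thus $\sum_x|I_x(t)|\le C(2+t)^C\e^{-cM^2}$ independently of $\Lambda$, and \eqref{duh} gives the result.
\end{proof}

\subsection{From local observables to the oscillatory energy}

We can now complete the proof of Theorem~\ref{thm:main}. By \eqref{QM}, Proposition~\ref{prop:stat} gives (c) if the constant $c$ of the theorem is small enough. The choices $F=v_a^2$ and $F=p_j^2$, together with Proposition~\ref{prop:state}, give (a).

It remains to prove the first estimate in (b). Apply Proposition~\ref{prop:stat} to $F=1-\zeta(|y|/(c_1M))$ and use \eqref{mom}. This shows that hot sites stay rare:
\[
\nu\bigl(|z(t)|_x>c_1M\bigr)\le C(2+t)^C\e^{-cM^2}.
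\]
Along solutions we have $\dot J=\{J,H-\Ht\}=\sum_xY^x\cdot\nabla J$, so that by \eqref{close} and \eqref{defect}
\[
|\dot J|\le C\eps^{-2}\sum_{x\in\Lambda}(1+|z|_x)^{2s}\bigl(\e^{-cM^2}+\one_{|z|_x>c_1M}\bigr).
\]
The Cauchy--Schwarz inequality and \eqref{momt} yield $\E|\dot J(t)|\le C(2+t)^C\e^{-cM^2}|\Lambda|$. After decreasing the constant in $t_*$ we obtain
\begin{equation}\label{Jdrift}
\E\sup_{0\le t\le t_*}|J(z(t))-J(z(0))|\le|\Lambda|/t_* .
\end{equation}
By \eqref{close} and Lemma~\ref{lem:dir}, $|\partial_y(J-\Ho)|\le CM^{-1/2}(1+|y|)$, where angles are taken in $[-\pi,\pi]$. We integrate along the segment from $0$ to $z$ and use \eqref{coerc}:
\[
|(J-\Ho)(z)-(J-\Ho)(0)|\le CM^{-1/2}\sum_xE_x(z).
\]
The last sum equals $H+|\Lambda|$. It is constant along solutions and has expectation at most $C|\Lambda|$. Combined with \eqref{Jdrift}, this proves (b).\hfill$\square$

\section{Proof of Propositions~\ref{prop:nf} and \ref{prop:cone}}\label{sec:proofs}

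\subsection{Bounds of the saturated Hamiltonian}\label{sec:sat}

For complex vectors $z$ and covectors $\xi$ we use the weighted maximum norms
\[
\|z\|=\max_{a,b,j}\bigl(|v_a|,\,|r_b|,\,\eps^{1/2}|u_j|\bigr),\qquad
\|\xi\|_*=C_B\max_{a,b,j}\bigl(|\xi_{v_a}|,\,|\xi_{r_b}|,\,\eps^{1/2}\omega_j|\xi_{u_j}|\bigr),
\]
with the Hermitian norm on each ${\mathbb C}^2$. The constant $C_B\ge1$ bounds the absolute row and column sums of $B$, so that
\begin{equation}\label{Pi}
\|\Pi\xi\|\le\|\xi\|_* .
\end{equation}
Since $\eps^{1/2}\omega_j\ge1$, every component of $\xi$ is bounded by $\|\xi\|_*$. For a holomorphic function $F$ on the strip $\Sigma_\sigma=\{\|{\rm Im}\,z\|<\sigma\}$ we set
\[
|F|_\sigma=\sup_{z\in\Sigma_\sigma}\|\nabla F(z)\|_* .
\]
The flow of $h$ preserves the strips and both norms. All functions below are real for real arguments and periodic in the angles. We fix a constant $0<\sigma\le\min(1,\sigma_0/2)$ such that $|{\rm Im}\,\ell_i(r,0)|\le1$ on $\Sigma_\sigma$.

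The saturated coupling between the fast and the slow variables is
\begin{equation}\label{f}
f=\sum_i\Bigl(V_i\bigl(\kappa(\ell_i(r,0))+\ell_i(0,\hat q)\bigr)-V_i\bigl(\kappa(\ell_i(r,0))\bigr)\Bigr)+U(r,\hat q)-U(r,0),
\qquad\hat q_j=\frac{\kappa(\eps^{1/2}\omega_jq_j)}{\eps^{1/2}\omega_j}.
\end{equation}
On $\Sigma_\sigma$ we have $|\hat q_j|\le2\eps^{1/2}M\le2\eps^{1/6}$ by \eqref{k1}. With Cauchy's estimates for the $U_x$ it follows that
\[
|\partial_{r_b}f|\le CM^{2s-2}\cdot\eps^{1/2}M,\qquad\omega_j|\nabla_{u_j}f|=|\partial_{q_j}f|\le CM^{2s-1}.
\]
Likewise $|\partial_{v_a}g|\le2M$, $|\partial_{r_b}g|\le CM^{2s-1}$ and $\eps^{1/2}\omega_j|\nabla_{u_j}g|\le2\vartheta M$. Hence, with one constant $C_3$,
\[
|g|_\sigma\le A:=C_3M^{2s-1}(1+\vartheta),\qquad|f|_\sigma\le\eta:=C_3\,\eps^{1/2}M^{2s-1}\le A .
\]
Because $M^{4s-1}=Q\le\eps^{-1}$, we have $\eta\le C_3M^{-1/2}$. Lemma~\ref{lem:dir} gives $\tau A\le9C_3M^{-2s}$. We can therefore choose an integer $L\ge cM^2$ such that
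\begin{equation}\label{small}
\tau A\le\delta/32\qquad\hbox{for}\quad\delta=\sigma/(4L).
\end{equation}

\subsection{Averaging in the maximum norm}

Let $\sigma_l'=\sigma-2l\delta$ and $\eta_l=2^{-l}\eta$. Starting from $g_0=g$ and $f_0=f$, we construct for $l\le L$ functions with
\begin{equation}\label{ind}
\{g_l,h\}=0,\qquad|g_l|_{\sigma_l'}\le A+2\eta-2\eta_l\le3A,\qquad|f_l|_{\sigma_l'}\le\eta_l .
\end{equation}
Suppose this is done for some $l<L$. With the flow $\varphi_h^t$ of $h$ put
\[
\bar f_l=\frac1\tau\int_0^\tau f_l\circ\varphi_h^t\,dt,\qquad\chi=\frac1\tau\int_0^\tau t\,(f_l-\bar f_l)\circ\varphi_h^t\,dt .
\]
Then $\{\bar f_l,h\}=0$ and $\{\chi,h\}=f_l-\bar f_l$, and we have $|\bar f_l|_{\sigma_l'}\le\eta_l$ and $|\chi|_{\sigma_l'}\le\tau\eta_l\le\delta/32$. By \eqref{Pi}, the flow $\psi_l^t$ of $\chi$ maps $\Sigma_{\sigma_l'-2\delta}$ into $\Sigma_{\sigma_l'-\delta}$ for $|t|\le1$.

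On $\Sigma_{\sigma_l'-\delta}$, Cauchy's estimate along complex lines gives $\|\nabla^2F\,w\|_*\le\delta^{-1}|F|_{\sigma_l'}\|w\|$ for all vectors $w$. This has two consequences. First, $\nabla\{F,\chi\}=\nabla^2F\,\Pi\nabla\chi-\nabla^2\chi\,\Pi\nabla F$ and \eqref{Pi} imply
\begin{equation}\label{bracket}
|\{F,\chi\}|_{\sigma_l'-\delta}\le2\,\delta^{-1}\tau\eta_l\,|F|_{\sigma_l'} .
\end{equation}
Second, gradients are transported along $\psi_l^t$ by the adjoint equation $\dot\xi=\nabla^2\chi\,\Pi\xi$, for which $\|\dot\xi\|_*\le\delta^{-1}\tau\eta_l\|\xi\|_*$. Therefore
\begin{equation}\label{comp}
\|\nabla(F\circ\psi_l^t)(z)\|_*\le\e^{\tau\eta_l/\delta}\,\|\nabla F(\psi_l^t(z))\|_*\qquad\hbox{for }z\in\Sigma_{\sigma_l'-2\delta},\ |t|\le1 .
\end{equation}
By \eqref{small}, the product of the factors $\e^{\tau\eta_l/\delta}$ over all $l$ is at most $2$.

Taylor's formula and $\{h,\chi\}=\bar f_l-f_l$ give $(h+g_l+f_l)\circ\psi_l^1=h+g_{l+1}+f_{l+1}$ with
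\[
g_{l+1}=g_l+\bar f_l,\qquad f_{l+1}=\int_0^1\bigl\{g_l+tf_l+(1-t)\bar f_l,\ \chi\bigr\}\circ\psi_l^t\,dt .
\]
From \eqref{small}--\eqref{comp} we obtain $|f_{l+1}|_{\sigma_{l+1}'}\le2\cdot2\delta^{-1}\tau\eta_l\cdot4A\le\eta_l/2$. This proves \eqref{ind} for $l+1$.

On the real phase space the $\psi_l^t$ are diffeomorphisms that preserve the bracket. Let $\Phi_0$ be the identity, let $\Phi_{l+1}=\psi_l^{-1}\circ\Phi_l$, and define
\begin{equation}\label{defJ}
J=h\circ\Phi_L,\qquad\Ht=(h+g_L)\circ\Phi_L=h+g+f-f_L\circ\Phi_L .
\end{equation}
Since $\{h,g_L\}=0$, we have $\{J,\Ht\}=0$. Moreover,
\[
J-h=\sum_{l=0}^{L-1}(h\circ\psi_l^{-1}-h)\circ\Phi_l=\sum_{l=0}^{L-1}\int_0^1(f_l-\bar f_l)\circ\psi_l^{-t}\circ\Phi_l\,dt .
\]
Thus \eqref{comp} gives, at all real points,
\begin{equation}\label{rem}
\|\nabla(J-h)\|_*\le8\eta,\qquad\|\nabla(f_L\circ\Phi_L)\|_*\le2^{1-L}\eta .
\end{equation}
Together with $|f|_\sigma\le\eta\le C_3M^{-1/2}$ this proves \eqref{close}.

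\subsection{Size of the local defects}\label{sec:def}

By \eqref{defJ}, $H-\Ht=(H-h-g-f)+f_L\circ\Phi_L$. By \eqref{rem}, the last term contributes at most $C\eps^{-1/2}2^{-L}\le C\eps^{-1/2}\e^{-cM^2}$ to $|Y^x|$.

The difference between $\Ho-h$ and the last sum in \eqref{g} contributes to the component $u_j$ of $Y^x$ a vector of length
\[
|\vartheta_j|\,\eps^{-1/2}\bigl|\eps^{1/2}u_j-\kappa(\eps^{1/2}u_j)\bigr|,\qquad\hbox{where }|\vartheta_j|\le3/\eps .
\]
This is at most $3\eps^{-1}|u_j|$ by \eqref{k2}. If $|z|_x\le c_1M$, it is at most $C\eps^{-3/2}\e^{-M^2/8}$ by \eqref{k3}.

What remains of $H-h-g-f$ is a function of $(v,r,q)$. The factor $\omega_j$ in $\Pi^x$ turns the derivative with respect to $\omega_jq_j$ into $\partial_{q_j}$. The contribution to $Y^x$ therefore consists of boundedly many derivatives $\partial_{v_a},\partial_{r_b},\partial_{q_j}$ of this function, with bounded coefficients, and these involve only variables within distance $3R$ of $x$. They are bounded by $C(1+|z|_x)^{2s-1}$, because $|\kappa(y)|\le|y|$ and $|\kappa'(y)|\le1$ for real $y$. By \eqref{g} and \eqref{f} they vanish if every value $\kappa(y)$ is replaced by $y$ and every value $\kappa'(y)$ by $1$. If $|z|_x\le c_1M$, all arguments of $\kappa$ that occur have modulus at most $M/2$, and \eqref{k3} improves the bound by a factor $C\e^{-M^2/8}$. This establishes \eqref{defect} and completes the proof of Proposition~\ref{prop:nf}.

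\subsection{Proof of Proposition~\ref{prop:cone}}\label{sec:cone}

We have $\dot E_x=\sum_{x'}\{E_x,E_{x'}\}$, where only sites with $|x-x'|\le2R$ contribute. Each bracket is a sum of products of a momentum $v_a$ or $p_j$ at one of the two sites and a derivative $\partial_{r_b}$ or $\partial_{q_j}$ of the potential at the other. The frequencies do not appear. Since $|V_i'|\le C(1+V_i)^{1-1/(2s)}$ and $\frac32-\frac1{2s}\le1+\gamma$,
\[
|\{E_x,E_{x'}\}|\le C\bigl(E_x^{1+\gamma}+E_{x'}^{1+\gamma}\bigr).
\]
For $|x-x'|\le2R$ the weights $\rho_x=(1+|x-o|/D)^{-1/\gamma}$ satisfy $\rho_{x'}\le C\rho_x$ and $|\rho_x-\rho_{x'}|\le CD^{-1}\rho_x^{1+\gamma}$. By the antisymmetry of the bracket,
\[
|\dot\calE|=\Bigl|\frac12\sum_{x,x'}(\rho_x-\rho_{x'})\{E_x,E_{x'}\}\Bigr|\le\frac CD\sum_x(\rho_xE_x)^{1+\gamma}\le\frac CD\,\calE^{1+\gamma}.
\]
To grow from $\Theta$ to $2\Theta$, $\calE$ thus needs at least the time $cD\Theta^{-\gamma}=c(1+t)/c_0$. This exceeds $t$ if $c_0$ is small, which proves the first assertion.

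For the second assertion put
\[
\mu_x=(\Theta/\rho_x)^\gamma=\frac{c_0(D+|x-o|)}{1+t}.
\]
Then $\mu_x\ge1$, because $\Theta\ge\calE(z(0))\ge1$, and $\mu_{x'}\le(1+3R)\mu_x$ for $|x-x'|\le3R$. On $[0,t]$ we have $E_x^\gamma\le2\mu_x$. Since $|V_i''|\le C(1+V_i)^{2\gamma}$, the second derivatives with respect to $(r,q)$ of the potentials at $x$ are bounded by $C\mu_x^2$.

Let $\delta z$ solve the variational equation, with the unit vector in the direction of $y'$ as initial value. With the maximum over the indices at $x$, define
\[
w_x=\max\bigl(|\delta r_b|,\ |\delta q_j|,\ |\delta v_a|/\mu_x,\ |\delta u_j|/\mu_x\bigr).
\]
The harmonic part of the equation rotates $\delta u_j$ and leaves $|\delta u_j|$ unchanged, and $|\delta\dot q_j|\le|\delta u_j|$. Hence, with $C$ independent of $c_0$ and of the frequencies,
\[
w_x(t')\le w_x(0)+C\mu_x\int_0^{t'}\max_{|x'-x|\le3R}w_{x'}(t'')\,dt'',\qquad0\le t'\le t .
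\]
The quantities $N_m=\max\{w_x:|x-o|\le k+3Rm\}$ therefore satisfy
\[
N_m(t')\le N_m(0)+\frac{Cc_0(D+k+3Rm)}{1+t}\int_0^{t'}N_{m+1}(t'')\,dt'' .
\]
We have $N_m(0)\le1$ for all $m$. Since $D\ge2(k+R)$, we have $N_m(0)=0$ for $m<D/(6R)$, and $D+k+3Rm\le12Rm$ for $m\ge D/(6R)$. Iteration yields, for sufficiently small $c_0$,
\[
N_0(t)\le\sum_{m\ge D/(6R)}\frac{(12\,CRc_0\,m)^m}{m!}\le\sum_{m\ge D/(6R)}\e^{-m}\le2\e^{-D/(6R)}.
\]
For large $m$ the remainder after $m$ iterations is at most $\e^{-m}\max_x\sup_{[0,t]}w_x$, which tends to zero because $\Lambda$ is finite. Finally, $|\delta y(t)|\le(D+k)N_0(t)$ for every coordinate $y$ within distance $k$ of $o$. This proves Proposition~\ref{prop:cone}.

\end{document}
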